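\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\renewcommand{\epsilon}{\varepsilon}

\title{Persistent recurrence and wild attractors with prescribed dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that every odometer is conjugate to the wild attractor of a non-renormalizable unimodal polynomial, and that one degree serves for all odometers. More generally, we classify the minimal Cantor homeomorphisms that occur as wild attractors of Fibonacci-like maps. They are the odometers and the linearly recurrent subshifts that are covered, at every scale, by overlapping prefixes of one word of comparable length. We also characterize persistent recurrence by a single limit in the cutting and co-cutting times, and determine exactly which minimal Cantor homeomorphisms occur on the $\omega$-limit set of a persistently recurrent critical point. As an application, we characterize the primitive substitution subshifts that are conjugate to wild attractors. The Fibonacci and period-doubling subshifts are among them, and the Thue--Morse subshift is not.
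\end{abstract}

\tableofcontents

\section{Introduction}

We ask which dynamical systems a unimodal map can carry on a wild attractor. Such attractors were discovered by Bruin, Keller, Nowicki and van Strien \cite{BKNS} for Fibonacci maps of high critical order, and Bruin \cite{B98} extended their theorem to a large class of Fibonacci-like maps. In the other direction, Blokh and Lyubich \cite{BL} proved that a Cantor attractor equals $\omega(c)$ and forces the critical point $c$ to be persistently recurrent. So there are two problems: to find the systems compatible with persistent recurrence, and to find those among them that attract almost every orbit.

The odometers have received the most attention. Block, Keesling and Misiurewicz \cite{BKM} realized every odometer as $f|_{\omega(c)}$ for non-renormalizable tent maps. Wild attractors conjugate to particular odometers were constructed by Bruin \cite{B11} and by Li and Shen \cite{LS}. The work closest to ours is that of Alvin and \v Cin\v c \cite{AC}. They give a symbolic criterion for persistent recurrence, and they realize as a wild attractor every odometer whose periods involve only finitely many primes. Their bound on the critical order depends on these primes, and they leave the case of infinitely many primes open.

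Our first results concern persistent recurrence. Theorem~\ref{thm:symbolic} expresses it as one limit, symmetric in the cutting and co-cutting times. This simplifies \cite[Theorem 3.19]{AC} and corrects one of its three alternatives; see Remark~\ref{rem:correction}. We then pass from kneading sequences to conjugacy classes. A minimal Cantor homeomorphism occurs on $\omega(c)$, with $c$ persistently recurrent, if and only if every orbit is covered by segments that shadow initial segments of one fixed orbit, to any prescribed precision; see Theorem~\ref{thm:covering}.

Our principal results concern wild attractors. Theorem~\ref{thm:odometer} removes both restrictions from \cite[Corollary 4.9]{AC}: \emph{there is an absolute constant $\ell_*$ such that every odometer is a wild attractor at every critical order $\ell\ge\ell_*$}. Continuum many suitable kneading sequences occur in every interval of tent slopes in $(\sqrt2,2)$. This is part of a classification. By Theorem~\ref{thm:classification}, the invertible wild attractors of Fibonacci-like maps are exactly the odometers and the linearly recurrent subshifts with $\kappa(L)=O(L)$, where $\kappa$ is the covering function of Definition~\ref{def:kappa}. For primitive substitution subshifts no assumption on the combinatorics is needed: such a subshift is conjugate to some wild attractor if and only if $\kappa(2)<\infty$; see Corollary~\ref{cor:substitution}. The period-doubling subshift answers \cite[Question 3]{AC} affirmatively; see Example~\ref{ex:pd}.

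All the realizations come from Proposition~\ref{prop:realization}, which builds a kneading sequence from the return times of a given Cantor system. This reverses the direction of Bruin, Keller and St.~Pierre \cite{BKS}, who build a Cantor system from the cutting times. The resulting kneading maps have a block structure resembling that used by Cortez and Rivera-Letelier \cite{CR}, but need not be monotone. The existence of the attractor then follows from Bruin's criterion, quoted as Theorem~\ref{thm:Bruin}. Our covering conditions are related to multi-scale quasiperiodicity \cite{MM} and to prefixal factorizations \cite{dLZ}.

We do not classify wild attractors with arbitrary unbounded combinatorics. The last section states what remains open.

\section{Preliminaries}

General references for the standard facts in this section are \cite{BB,B95,MS}.

\subsection{Unimodal maps}

A \emph{unimodal map} is a continuous $f\colon[0,1]\to[0,1]$ with $f(0)=f(1)=0$ that increases strictly on $I_0=[0,c]$ and decreases strictly on $I_1=[c,1]$. Write $c_n=f^n(c)$. We always assume that $c_2<c<c_1$, that $c$ is not periodic, and that $f$ has no wandering intervals or periodic attractors. Then the preimages of $c$ are dense, and the \emph{contraction principle} holds: for every $\epsilon>0$ there is $\delta>0$ such that $|f^n(J)|\ge\delta$ for all $n\ge0$ and all intervals $J$ with $|J|\ge\epsilon$.

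The map is \emph{$S$-unimodal} if it is $C^3$, has negative Schwarzian derivative, satisfies $|f'(0)|>1$, and $c$ is its only critical point and has finite order $\ell$. An $S$-unimodal map whose kneading sequence is infinite and not eventually periodic satisfies our assumptions. We use the families
\[
f_{a,\ell}(x)=a\bigl(1-|2x-1|^\ell\bigr)\quad(\ell>3),\qquad \tau_s(x)=s\min\{x,1-x\}.
\]

The \emph{kneading sequence} $\KK(f)=e_1e_2\cdots$ is defined by $c_n\in I_{e_n}$. We compare sequences in the parity lexicographical order: at the first difference, $0\prec1$ if the common prefix contains an even number of $1$s, and $1\prec0$ otherwise. A sequence $e$ is \emph{shift-maximal} if $\sigma^ie\preceq e$ for all $i$. For each $\ell>3$, every shift-maximal sequence that is not eventually periodic is the kneading sequence of an $S$-unimodal map $f_{a,\ell}$. If this map is non-renormalizable, the sequence is also $\KK(\tau_s)$ for some $s$. The sequence $\KK(\tau_s)$ increases strictly with $s$, and $\KK(\tau_{\sqrt2})=101^\infty$.

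\subsection{Cutting times and kneading map}

Let $\RR(n)=\min\{j\ge1:e_{n+j}\ne e_j\}$. Along any sequence of indices, $\RR(n)\to\infty$ if and only if $c_n\to c$. The \emph{cutting times} $S_0<S_1<\cdots$ form the orbit of $1$ under $n\mapsto n+\RR(n)$. The \emph{co-cutting times} $\widetilde S_0<\widetilde S_1<\cdots$ form the orbit of $\min\{j>1:e_j=1\}$. The two orbits are disjoint.

The \emph{kneading map} is defined by $Q(0)=0$ and $S_k-S_{k-1}=S_{Q(k)}$. It satisfies $Q(k)<k$ for $k\ge1$, so $S_k\le2S_{k-1}$. The map $f$ is renormalizable if and only if there is $k\ge1$ with $Q(j)\ge k$ for all $j>k$. It is \emph{Fibonacci-like} if $k-Q(k)$ is bounded.

For a word $W$, let $W'$ be $W$ with its last symbol changed. The prefixes $P_k=e_1\cdots e_{S_k}$ satisfy
\begin{equation}\label{eq:P}
P_0=1,\qquad P_k=P_{k-1}P'_{Q(k)}.
\end{equation}
Conversely, any function $Q$ with $0\le Q(k)<k$ for $k\ge1$ defines a sequence by \eqref{eq:P}, and a map with this kneading sequence has kneading map $Q$. By induction each $P_k$ contains an odd number of $1$s, so $P'_k\prec P_k$.

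\subsection{Recurrence and wild attractors}

Let $z_0,z_{-1},\ldots$ be a backward orbit. The \emph{pull-back} of an interval $J_0\ni z_0$ along it consists of the components $J_j\ni z_{-j}$ of $f^{-1}(J_{j-1})$. It is \emph{monotone} if no $J_j$ with $j\ge1$ has $c$ in its interior. A recurrent critical point is \emph{persistently recurrent} if, for each $\delta>0$, there is a bound on the length of the backward orbits in $\omega(c)$ along which $B(z_0,\delta)$ pulls back monotonically.

Let $s(n)$ and $\tilde s(n)$ be the last cutting and co-cutting times before $n$. With $[x;y]$ denoting the closed interval between $x$ and $y$, put
\[
D_n=[c_n;c_{n-s(n)}],\qquad D_n^*=[c_n;c_{n-\tilde s(n)}].
\]
The point $c_n$ divides the image of the monotone branch of $f^{n-1}$ at $c_1$ into these two intervals \cite[Lemma 2]{B94}. We use two facts from \cite[Section 3]{B98}.
\begin{enumerate}[(F1)]
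\item A recurrent $c$ is persistently recurrent if and only if $\min\{|D_n|,|D^*_n|\}\to0$.
\item If $Q(k)\to\infty$, then $|D_n|\to0$, $\omega(c)$ is a minimal Cantor set, and $c$ is persistently recurrent.
\end{enumerate}

An $S$-unimodal map has a \emph{wild attractor} if it is not infinitely renormalizable and $\omega(c)$ is a Cantor set that attracts Lebesgue almost every point. In that case $c$ is persistently recurrent \cite{BL}.

\begin{theorem}[{\cite[Theorem 6.1]{B98}}]\label{thm:Bruin}
For every $N$ there is $\ell_0(N)$ with the following property. If $f$ is a non-renormalizable $S$-unimodal map of critical order at least $\ell_0(N)$, and
\[
Q(k+1)>Q^2(k)+1,\qquad k-Q(k)\le N
\]
for all sufficiently large $k$, then $f$ has a wild attractor.
\end{theorem}

\subsection{Cantor minimal systems}

A \emph{Cantor minimal system} $(X,T)$ is a minimal homeomorphism of a Cantor set. Given integers $j_i\ge2$, the associated \emph{odometer} is addition of $(1,0,0,\ldots)$, with carry, on $\prod_i\{0,\ldots,j_i-1\}$. Replacing consecutive groups of the $j_i$ by their products does not change its conjugacy class.

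Subshifts are two-sided and have finite alphabets. A subshift is \emph{linearly recurrent} if, for some $K$ and all $L$, each of its words of length $KL$ contains all its words of length $L$. Primitive substitution subshifts are linearly recurrent \cite{DHS}.

A Cantor minimal system has \emph{finite topological rank} if it has a refining sequence of clopen Kakutani--Rokhlin partitions that generate the topology, have a bounded number of towers, and have bases decreasing to a point. Downarowicz and Maass \cite{DM} proved that such a system is conjugate to an odometer or to a subshift.

\section{Characterizing persistent recurrence symbolically}

\begin{definition}
Let $t$ be a cutting or co-cutting time other than $S_0$ and $\widetilde S_0$, and let $t^-$ be the preceding time of the same kind. The \emph{depth} of $t$ is $d(t)=\min\{\RR(t),\RR(t-t^-)\}$.
\end{definition}

\begin{theorem}\label{thm:symbolic}
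A recurrent critical point is persistently recurrent if and only if
\[
\max\bigl\{|S_k-\widetilde S_l|,\ d(S_k),\ d(\widetilde S_l)\bigr\}\to\infty\qquad\text{as }k+l\to\infty.
\]
\end{theorem}

\begin{proof}
The interval $V_t=[c_t;c_{t-t^-}]$ contains $c$. Hence, along any sequence of times, $|V_t|\to0$ if and only if $d(t)\to\infty$. Also, if $S$ and $\widetilde S$ are the first cutting and co-cutting times that are at least $n$, then $f^{S-n}$ maps $D_n$ monotonically onto $V_S$, and $f^{\widetilde S-n}$ maps $D_n^*$ monotonically onto $V_{\widetilde S}$.

Suppose $c$ is not persistently recurrent. By (F1), there is $\epsilon>0$ with $|D_n|,|D^*_n|\ge\epsilon$ for infinitely many $n$. For these $n$ the numbers $S-n$ and $\widetilde S-n$ are bounded, since the preimages of $c$ are dense. By the contraction principle, $d(S)$ and $d(\widetilde S)$ are bounded too. So the maximum does not tend to infinity.

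Conversely, suppose that infinitely many pairs $(S,\widetilde S)$ have all three quantities below some $C$. The two kinds of time play symmetric roles, so assume $S<\widetilde S$. We may take $\widetilde S$ to be the first co-cutting time after $S$, because any co-cutting time $t\in(S,\widetilde S)$ has $d(t)\le\RR(t)<C$. The lengths of $D_S=V_S$ and of $f^{\widetilde S-S}(D^*_S)=V_{\widetilde S}$ are bounded away from zero. By uniform continuity of $f,\ldots,f^C$, so is $|D_S^*|$. By (F1), $c$ is not persistently recurrent.
\end{proof}

\begin{remark}\label{rem:correction}
These three quantities come from \cite[Theorem 3.19]{AC}. In the notation used there, the alternatives of that theorem amount to $N_i-M_i\ge k$, $d(M_i)\ge k$ and $d(N_i)\ge k$, but the third is admitted only when $\RR(M_i)<k$. This restriction has to be dropped. The persistently recurrent map in \cite[Example 3.13]{AC} has return times $M_i=4\cdot5^n-2$ with $N_i-M_i=2$, $\RR(M_i)=3$ and $d(M_i)=2$. For $k=3$ they satisfy none of the alternatives as stated.
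\end{remark}

\section{Kneading sequences with prescribed postcritical dynamics}

Fix a Cantor minimal system $(X,T)$ and a point $\xi\in X$. For a clopen set $A\ni\xi$, let $r_A$ be the first return time to $A$. An \emph{$A$-block} is an orbit segment $x,Tx,\ldots,T^{r_A(x)}x$ with $x\in A$, and its \emph{length} is $r_A(x)$.

\begin{definition}
Let $\psi$ be a locally constant function on $X$. A clopen set $A\ni\xi$ \emph{copies} $\psi$ if
\[
\psi(T^ix)=\psi(T^i\xi)\qquad\text{for all }x\in A\text{ and }0\le i\le r_A(x).
\]
It copies a clopen set $B\ni\xi$ if it copies the indicator function of $B$. In that case $A\subset B$.
\end{definition}

Copying is transitive: if $A'$ copies $A$ and $A$ copies $\psi$, then $A'$ copies $\psi$. Indeed, an $A'$-block and the orbit of $\xi$ split into $A$-blocks at the same times, and the values of $\psi$ along an $A$-block depend only on its length.

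\begin{definition}
A \emph{prefix nest} at $\xi$ is a sequence of clopen sets $B_0\supset B_1\supset\cdots$ with intersection $\{\xi\}$ such that:
\begin{enumerate}[(N1)]
\item $B_{n+1}$ copies $B_n$, and every $B_{n+1}$-block consists of at least three $B_n$-blocks;
\item $r_{B_n}$ is not constant and attains its maximum at $\xi$;
\item if $x\ne y$, then $\{i\ge0:T^ix\in B_n\}\ne\{i\ge0:T^iy\in B_n\}$ for all large $n$.
\end{enumerate}
The nest is \emph{$M$-bounded} if every $B_{n+1}$-block consists of at most $M$ $B_n$-blocks.
\end{definition}

Every subsequence of a prefix nest is a prefix nest.

\begin{proposition}\label{prop:realization}
Suppose $(X,T)$ has a prefix nest at $\xi$. Then every open interval $U\subset(\sqrt2,2)$ contains continuum many slopes $s$ with the following properties.
\begin{enumerate}
\item The sequence $\KK(\tau_s)$ is not eventually periodic. Every unimodal map $f$ with this kneading sequence is non-renormalizable, and there is a conjugacy from $T$ to $f|_{\omega(c)}$ taking $\xi$ to $c$.
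\item $Q(k)\to\infty$, and $Q(k+1)>Q^2(k)+1$ for all large $k$.
\item If the nest is $M$-bounded, then $k-Q(k)\le2M^2$ for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $r_n=r_{B_n}$ and $H_n=r_n(\xi)$.

\smallskip\noindent\emph{Step 1: the initial word.}
Take $s_1<s_2<s_3$ in $U$ with non-periodic turning points. For $\tau_{s_2}$, the preimages of the fixed point in $(c,1)$ are dense in $[c_2,c_1]$. Choose one so close to $c_1$ that its itinerary exceeds $\KK(\tau_{s_1})$, and choose $c_1$ itself if it is such a preimage. The orbit of this point is finite and avoids $c$. The itinerary $\nu$ of the largest point of the orbit is shift-maximal, ends in $1^\infty$, and satisfies
\[
101^\infty\prec\KK(\tau_{s_1})\prec\nu\prec\KK(\tau_{s_3}).
\]
Choose $D\ge4$ such that $101^\infty$ and the finitely many sequences $\sigma^i\nu$, $i\ge1$, all differ from $\nu$ within the first $D$ symbols. Let $P$ be a prefix of $\nu$ that ends at a cutting time and ends with $1^D$. Take it long enough to contain all zeros of $\nu$ and to distinguish $\nu$ from $\KK(\tau_{s_1})$ and $\KK(\tau_{s_3})$.

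By (N1), the values of $r_n$ are times at which $\xi$ visits $B_{n-1}$, and such times are at least $3^{n-1}$ apart. After discarding finitely many $B_n$, we may therefore assume that the values $h_1<\cdots<h_q=H_0$ of $r_0$, together with $h_0=|P|$, satisfy $g_i:=h_i-h_{i-1}\ge D+2$.

For $i=1,\ldots,q$ in turn, append to $P$ the word $1^{g_i}$ if $g_i$ is even, and $01^{g_i-1}$ if $g_i$ is odd. Since $P_0'=0$ and $P_1'=11$, this continues \eqref{eq:P} with values $Q(k)\in\{0,1\}$, up to an index $t_0$ with $S_{t_0}=H_0$. Each of $h_1,\ldots,h_q$ is a cutting time, and the prefix of that length ends with $1^{D+1}$.

\smallskip\noindent\emph{Step 2: the kneading map.}
For $n\ge0$, declare the cutting times in $(H_n,H_{n+1}]$ to be the times in this range at which $\xi$ visits $B_n$. Write $H_n=S_{t_n}$.

Let $n\ge1$. By (N1) and (N2), each value of $r_n$ is at most $H_n$ and is the time of the $m$th return of $\xi$ to $B_{n-1}$ for some $m\ge3$. It therefore equals $S_{t_{n-1}+m-1}$. The values of $r_0$ are cutting times by Step 1. So $S_k-S_{k-1}=S_{Q(k)}$ defines $Q$, and for $t_n<k\le t_{n+1}$ we have
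\begin{equation}\label{eq:Q}
Q(k)\le t_n\quad(n\ge0),\qquad Q(k)\ge t_{n-1}+2\quad(n\ge1).
\end{equation}
For such $k$ and $n\ge1$, this gives $Q^2(k)\le t_{n-1}$ and $Q(k+1)\ge t_{n-1}+2$, which proves (2). If the nest is $M$-bounded, then $k-Q(k)\le t_{n+1}-t_{n-1}\le2M$.

For each $k\ge1$ there is $j>k$ with $Q(j)<k$:
\begin{itemize}
\item For $k=1$, the inequality $\nu\succ101^\infty$ means that $\nu$ begins with $10(11)^m0$ for some $m\ge0$. Then $Q(m+2)=0$.
\item For $1<k<t_0$, take $j=t_0$.
\item For $t_n<k<t_{n+1}$, take $j=k+1$.
\item For $k=t_n$, some $B_n$-block is shorter than $H_n$. By (N1) and (N2), its length is $S_{Q(j)}$ for some $j\in(t_n,t_{n+1}]$.
\end{itemize}
Thus a map with kneading map $Q$ is non-renormalizable. Let $e=e_1e_2\cdots$ be the sequence defined by \eqref{eq:P}.

\smallskip\noindent\emph{Step 3: coding $X$.}
Given $x\ne\xi$, choose $n$ with $x\notin B_n$. Write $x=T^iy$ with $y\in B_n$ and $0<i<r_n(y)$, and set $\varphi(x)=e_i$.

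This does not depend on $n$. Indeed, by (N1) and (N2), passing from $n$ to $n+1$ either leaves $i$ unchanged or replaces it by $S_{k-1}+i$, where $t_n<k\le t_{n+1}$ and $i<S_{Q(k)}$. In the second case $e_{S_{k-1}+i}=e_i$ by \eqref{eq:P}. So $\varphi$ is locally constant on $X\setminus\{\xi\}$, and $\varphi(T^i\xi)=e_i$ for $i\ge1$.

A \emph{name} of $x$ is a sequence $\varphi(Tx)\varphi(T^2x)\cdots$, where either symbol is allowed for $\varphi(\xi)$. We claim:
\begin{quote}
$(*)$ If $x\in B_{n+1}$, every name of $x$ begins with $P_{t_n+1}$. If $x\notin B_{n+1}$, every name of $x$ is smaller than $e$ and differs from $e$ within the first $S_{t_n+1}$ symbols.
\end{quote}
The first assertion holds because $r_{n+1}\ge S_{t_n+2}$. For the second, by induction on $n$ it suffices to treat $x\in B_n\setminus B_{n+1}$ and $x\notin B_0$.

Let $x\in B_n\setminus B_{n+1}$. Then $x=T^{S_{k-1}}y$, where $y\in B_{n+1}$, $k>t_n$ and $S_k\le r_{n+1}(y)$. Put $a=Q(k)\le t_n$. A name of $x$ begins with $P'_a$ or $P_a$. In the first case we are done, as $P'_a\prec P_a$. The second case requires $S_k=r_{n+1}(y)$, so the name continues with $P_{t_n}$. Since $Q(a+1)\le t_n$, it then begins with $P_aP_{Q(a+1)}=P'_{a+1}\prec P_{a+1}$.

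Let $x\notin B_0$. A name of $x$ begins with $e_{i+1}\cdots e_{h-1}\,{*}\,10$, where $h$ is a value of $r_0$, $0<i<h$, and $*$ is some symbol. Suppose $h-1-i\ge D$. By Step 1, the first $D$ symbols either form a prefix of $\sigma^i\nu$ or contain at most one zero. In the latter case they begin with $0$ or $11$, or equal $101^{D-2}$. All these words are smaller than the prefix of $\nu$ of length $D$. If instead $h-1-i<D$, the name begins with $1^m{*}10$ for some $m\ge0$, hence with $0$, $11$ or $1010$. It is then smaller than $1011$, and so than $e$, within four symbols. This proves $(*)$.

The sequence $\sigma^ie$ is the name of $T^i\xi$, so $(*)$ shows that $e$ is shift-maximal. It also shows that a name of $x$ determines $\{i\ge0:T^ix\in B_n\}$ for every $n\ge1$. By (N3), distinct points have no common name. In particular $e$ is not eventually periodic. Hence $e=\KK(\tau_s)$ for some $s$, and $s\in(s_1,s_3)$ by the choice of $P$.

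\smallskip\noindent\emph{Step 4: the conjugacy.}
Let $\KK(f)=e$, and let $\Gamma$ be the closure of $\{(T^n\xi,c_n):n\ge0\}$ in $X\times[0,1]$. It projects onto $X$. If $(x,y)\in\Gamma$, then $f^i(y)\in I_{\varphi(T^ix)}$ for every $i\ge0$ with $T^ix\ne\xi$.

Two points whose iterates lie, at every time, in a common interval $I_0$ or $I_1$ are equal, because the preimages of $c$ are dense. If $T^ix=\xi$, this gives $f^{i+1}(y)=c_1$, so $f^i(y)=c$. Applying the same observation again shows that $x$ determines $y$. So $\Gamma$ is the graph of a continuous map $\pi$ with $\pi\circ T=f\circ\pi$, $\pi(\xi)=c$ and $\pi(X)=\omega(c)$.

If $\pi(x)=c$, then $e$ is a name of $x$, so $x=\xi$. Consequently, two points with the same image visit $\xi$ at the same times and have the same value of $\varphi$ at all other times $i\ge0$. They share a name, so they are equal. This proves (1).

\smallskip\noindent\emph{Step 5: continuum many slopes.}
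Keep the initial word and all the sets $B_{2n}$, and delete an arbitrary collection of the sets $B_{2n+1}$. Steps 2--4 apply to the resulting nest, which is $M^2$-bounded if the original one is $M$-bounded. Suppose two such nests first differ at $B_{2n+1}$. The cutting time following $H_{2n+1}$ is the next visit of $\xi$ to $B_{2n+1}$ for one nest, and the next visit to $B_{2n}$ for the other. These times differ by (N1), so the slopes differ.
\end{proof}

\section{Postcritical dynamics under persistent recurrence}

\begin{definition}
Let $\psi$ be a locally constant function on $X$. An integer $J$ is a \emph{covering time} for $\psi$ if for every $z\in X$ there is $j\in\{1,\ldots,J\}$ such that
\begin{equation}\label{eq:cover}
\psi(T^{i-j}z)=\psi(T^i\xi)\qquad\text{for }0\le i\le j.
\end{equation}
The point $\xi$ is a \emph{covering point} if every locally constant function has a covering time.
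\end{definition}

By compactness, $\xi$ is a covering point if and only if for all $z$ and $\epsilon>0$ there is $j\ge1$ with $\operatorname{dist}(T^{i-j}z,T^i\xi)<\epsilon$ for $0\le i\le j$.

\begin{theorem}\label{thm:covering}
For a Cantor minimal system $(X,T)$ and $\xi\in X$, the following are equivalent.
\begin{enumerate}[(a)]
\item There are a unimodal map $f$ with persistently recurrent critical point and a conjugacy from $T$ to $f|_{\omega(c)}$ taking $\xi$ to $c$.
\item $\xi$ is a covering point.
\item There is a prefix nest at $\xi$.
\end{enumerate}
When they hold, $f$ can be taken non-renormalizable with $Q(k)\to\infty$.
\end{theorem}

We need three lemmas. The first produces copying sets. The other two store information about the past of a point in its future return times, which is what (N3) requires.

\begin{lemma}\label{lem:section}
If $J$ is a covering time for $\psi$, then there is a clopen set $A$ that copies $\psi$ and has $r_A\le J$. Whether $x\in A$ depends only on the values $\psi(T^ix)$ with $|i|\le J$.
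\end{lemma}

\begin{proof}
If $\psi(x)=\psi(\xi)$, let $j(x)$ be the largest $j\le J$ with $\psi(T^ix)=\psi(T^i\xi)$ for $0\le i\le j$. To each $x\in X$ associate the intervals $[p,p+j(T^px)]$, for those $p\in\mathbb Z$ where they are defined. By \eqref{eq:cover}, every $[q-1,q]$ with $q\in\mathbb Z$ lies in one of them. So those that are maximal under inclusion cover $\mathbb R$.

Let $A$ be the set of $x$ for which a maximal interval starts at $0$. This depends only on the stated values of $\psi$, and $\xi\in A$ because $j(\xi)=J$. For $x\in A$, the next maximal interval starts at $r_A(x)$. As the maximal intervals cover $\mathbb R$, we get $r_A(x)\le j(x)$.
\end{proof}

Let $A'\ni\xi$ be clopen, with first return map $T'$. For $x\in A'$, let $\rho(x)=r_{A'}(T'^{-1}x)$ be the length of the block ending at $x$. A \emph{labelling} of $A'$ is a locally constant function $b\colon A'\to\{0,\ldots,d\}$ such that the sequence $(b(T'^ix))_{i\ge0}$ determines $\rho(x)$.

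\begin{lemma}\label{lem:marking}
Suppose $A$ copies $\psi$, $A'$ copies $A$, and $b\colon A'\to\{0,\ldots,d\}$ is a labelling. Let $q$ be an integer with $q\min r_A>\max r_A$, and suppose every $A'$-block consists of more than $q+d$ $A$-blocks. Then there is a clopen set $B$ with $A'\subset B\subset A$ such that $B$ copies $\psi$, $r_B$ is non-constant and maximal at $\xi$, and $\{i\ge0:T^ix\in B\}$ determines $\psi(x)$ for every $x\in X$.
\end{lemma}

\begin{proof}
Permute the labels so that $b(\xi)=d$. In the $A'$-block starting at $y$, merge the first $q+b(y)$ $A$-blocks into one by removing the intermediate points from $A$. Let $B$ be the remaining set.

Each $B$-block is an $A$-block or an initial part of an $A'$-block, so $B$ copies $\psi$. Both kinds occur. The merged block starting at $y$ has length equal to the time of the $(q+b(y))$th return of $\xi$ to $A$. This exceeds $\max r_A$ and increases strictly with $b(y)$. So $r_B$ is non-constant and maximal at $\xi$.

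It also follows that the future visits of $x$ to $B$ determine its future visits to $A'$ and their labels. They therefore determine the first $p\ge0$ with $T^px\in A'$ and the number $r=\rho(T^px)>p$. Since $A'$ copies $\psi$, we have $\psi(x)=\psi(T^{r-p}\xi)$.
\end{proof}

The next proof uses markers in the manner of Krieger \cite{Kr}.

\begin{lemma}\label{lem:label}
If $\xi$ is a covering point, every clopen set $A'\ni\xi$ has a labelling with $d=1$.
\end{lemma}

\begin{proof}
Let $p(m)$ be the number of sequences of lengths of $m$ consecutive $A'$-blocks. Given $L$, Lemma~\ref{lem:section} provides a set $A''$ that copies both $A'$ and a small neighbourhood of $\xi$, so that every $A''$-block consists of at least $L$ $A'$-blocks. The lengths of $m$ consecutive $A'$-blocks are determined by the position of the first in its $A''$-block and by which of them start an $A''$-block. Hence
\[
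p(m)\le\max r_{A''}\sum_{j\le m/L+1}\binom mj .
\]
As $L$ is arbitrary, $\log p(m)=o(m)$. Fix $m\ge5$ with $p(2m)\le2^{v}$, where $v=\lfloor(m-3)/2\rfloor$.

There is a clopen set $E\subset A'$ whose $T'$-return times lie in $[m,2m)$: take a clopen set with return times at least $m$ and cut up its towers. Along the $T'$-orbit of $y\in E$, until just before its next visit to $E$, let $b$ spell the word $110\,w\,0\cdots0$. Here $w\in\{00,10\}^v$ encodes $(\rho(T'^{-i}y))_{0\le i<2m}$ injectively.

The word $11$ starts exactly at the visits to $E$. From the future labels of $x\in A'$ we can thus locate its first visit to $E$, which takes fewer than $2m$ steps, and read off $\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
(a)$\Rightarrow$(b). Let $\epsilon>0$ and $z\in\omega(c)$. By the contraction principle, for small $\delta$ all pull-backs of $B(z,\delta)$ are shorter than $\epsilon$. The pull-back $(J_j)$ along the backward orbit of $z$ in $\omega(c)$ is not monotone, so $c\in J_j$ for some $j\ge1$. Then $c_i$ and $z_{i-j}$ both lie in $J_{j-i}$ for $0\le i\le j$.

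(b)$\Rightarrow$(c). Start from $B_{-1}=X$. Given $B_{n-1}$, choose a locally constant $\psi$ whose level sets have diameter less than $2^{-n}$ and refine $\{B_{n-1},X\setminus B_{n-1}\}$. By Lemma~\ref{lem:section}, choose $A$ copying $\psi$. Then choose $A'$ copying $A$, so small that Lemma~\ref{lem:marking} applies with the labelling from Lemma~\ref{lem:label}. Let $B_n$ be the resulting set. It copies $B_{n-1}$, satisfies (N2), and has diameter less than $2^{-n}$. The future visits of a point to $B_n$ determine that point up to distance $2^{-n}$, which gives (N3). Since $\min r_{B_n}\to\infty$, a subsequence also satisfies (N1).

The implication (c)$\Rightarrow$(a) and the last assertion follow from Proposition~\ref{prop:realization} and (F2).
\end{proof}

\begin{corollary}\label{cor:TM}
The Thue--Morse subshift is not conjugate to $f|_{\omega(c)}$ for any unimodal map with persistently recurrent critical point. In particular, it is not conjugate to a wild attractor.
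\end{corollary}

\begin{proof}
Otherwise some clopen set $A$ copies the zeroth coordinate. Let $x\in A$ have the least return time $r$. Then $x_{[0,r]}=\xi_{[0,r]}=x_{[r,2r]}$. This contradicts Thue's theorem that the Thue--Morse sequence contains no word of length $2r+1$ with period $r$.
\end{proof}

\section{Wild attractors with prescribed dynamics}

Combining Proposition~\ref{prop:realization} with Theorem~\ref{thm:Bruin} gives the following.

\begin{corollary}\label{cor:wild}
Suppose $(X,T)$ has an $M$-bounded prefix nest at $\xi$. Then every open interval in $(\sqrt2,2)$ contains continuum many $s$ with the following property. Every $S$-unimodal map of order at least $\ell_0(2M^2)$ with kneading sequence $\KK(\tau_s)$ is non-renormalizable and has a wild attractor conjugate to $(X,T)$, with $c$ corresponding to $\xi$.
\end{corollary}

\subsection{Odometers}

\begin{theorem}\label{thm:odometer}
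There is an absolute constant $\ell_*$ with the following property. For every odometer, every open interval in $(\sqrt2,2)$ contains continuum many $s$ such that each $S$-unimodal map of order $\ell\ge\ell_*$ with kneading sequence $\KK(\tau_s)$ is non-renormalizable and has a wild attractor conjugate to that odometer.

In particular, for each even $\ell\ge\ell_*$, the polynomial family $(f_{a,\ell})_a$ realizes every odometer as the wild attractor of continuum many pairwise non-conjugate maps.
\end{theorem}

The difficulty is that the period may be multiplied by an arbitrarily large prime $p$, and then there is no intermediate period. We cross this gap in about $\log p$ bounded steps, using three block lengths at each step.

\begin{lemma}\label{lem:arith}
For an integer $h\ge4$ let $E(h)=\{h+1,\,2h-2,\,3h\}$. Every integer $30h+j$ with $|j|\le18$ is a sum of between $10$ and $30$ elements of $E(h)$, among which are $3h$ and a smaller element.
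\end{lemma}

\begin{proof}
Choose $z\in\{1,2,3,4\}$ with $30-j-3z\equiv0\pmod4$. Put $y=(30-j-3z)/4$ and $x=j+2y=(30+j-3z)/2$. These are non-negative integers with $x+2y+3z=30$ and $x-2y=j$. So $x(h+1)+y(2h-2)+z\cdot3h=30h+j$, and $x+2y\ge18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odometer}]
By Corollary~\ref{cor:wild}, it suffices to find an $M$-bounded prefix nest with $M$ independent of the odometer. Group the $j_i$ so that all are at least $120$. Let $\xi=(0,0,\ldots)$, and let $C_n$ be the set of points whose first $n$ coordinates vanish. Its return time is the constant $m_n=j_1\cdots j_n$.

Fix $n$ and put $p=j_{n+1}$. A subdivision $\mathcal S$ of $[0,p]$ at integer points defines the clopen set $\bigcup_{a\in\mathcal S}T^{am_n}C_{n+1}$, which lies between $C_{n+1}$ and $C_n$. Its blocks correspond to the intervals of $\mathcal S$.

Let $h_0=p$. As long as $h_i\ge120$, let $h_{i+1}$ be an integer nearest to $h_i/30$. Thus $h_{i+1}\ge4$ and $|h_i-30h_{i+1}|\le15$. The process stops at some $q\ge1$ with $h_q<120$. We construct successively finer subdivisions $\mathcal S_1,\ldots,\mathcal S_q$. The intervals of $\mathcal S_i$ will have lengths in $E(h_i)$, not all equal, and the first will be $[0,3h_i]$.

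Lemma~\ref{lem:arith}, applied to $p$, gives $\mathcal S_1$. Suppose $\mathcal S_i$ is defined and $i<q$. The points $h_i+1$ and $2h_i-2$ cut $[0,3h_i]$ into pieces of lengths
\[
h_i+1,\qquad h_i-3,\qquad h_i+2,
\]
each within $18$ of $30h_{i+1}$. Subdivide these pieces by Lemma~\ref{lem:arith}, starting with an interval of length $3h_{i+1}$. This gives a pattern on $[0,3h_i]$ in which every element of $E(h_i)$ is a division point. To obtain $\mathcal S_{i+1}$, subdivide each interval of $\mathcal S_i$ by the initial part of this pattern of the same length.

Let $G_i$ be the set defined by $\mathcal S_i$. In the chain
\[
C_n\supset G_q\supset\cdots\supset G_1\supset C_{n+1},
\]
each set copies the preceding one. For the first and last inclusions this is immediate. For the others it holds because the first interval of $\mathcal S_i$ carries the whole pattern. A $G_q$-block consists of between $5$ and $357$ $C_n$-blocks. A $G_i$-block with $i<q$ consists of between $10$ and $90$ $G_{i+1}$-blocks. A $C_{n+1}$-block consists of between $10$ and $30$ $G_1$-blocks.

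Join these chains over all $n$ and delete the sets $C_n$. The resulting sequence decreases to $\{\xi\}$, satisfies (N1) and (N2), and is $M$-bounded with $M=357\cdot30$. Finally, if $x$ and $y$ differ in their first $n$ coordinates, they never visit $C_n$ at the same time. This gives (N3).
\end{proof}

\subsection{Classification for Fibonacci-like maps}

\begin{definition}\label{def:kappa}
Let $X$ be a subshift. A finite word $u$ is \emph{$L$-covering} if, for every $z\in X$, the left half $z_{(-\infty,0]}$ ends with a prefix of $u$ of length at least $L$. Let $\kappa(L)$ be the least length of such a word, with $\kappa(L)=\infty$ if there is none.
\end{definition}

The function $\kappa$ is non-decreasing. A shortest $L$-covering word occurs in $X$, since otherwise its last letter could be removed.

\begin{theorem}\label{thm:classification}
For a Cantor minimal system $(X,T)$, the following are equivalent.
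\begin{enumerate}[(a)]
\item It is conjugate to the wild attractor of a Fibonacci-like $S$-unimodal map.
\item It is conjugate to $f|_{\omega(c)}$ for a Fibonacci-like unimodal map $f$.
\item It is conjugate to an odometer, or to a linearly recurrent subshift with $\kappa(L)=O(L)$.
\item It has an $M$-bounded prefix nest for some $M$.
\end{enumerate}
In particular, Corollary~\ref{cor:wild} applies to all these systems.
\end{theorem}

We use an asymptotic form of the return word estimates of Durand, Host and Skau \cite{DHS}, with their proof. A \emph{return word} to $w$ runs from the start of one occurrence of $w$ to just before the start of the next.

\begin{lemma}\label{lem:return}
Let $Y$ be an infinite minimal subshift and $K$ an integer. Suppose that, for all large $L$, every word of $Y$ of length $KL$ contains all its words of length $L$. Then, for every sufficiently long word $w$, distinct occurrences of $w$ start more than $|w|/K$ apart, and $w$ has at most $K^2(K+1)$ return words.
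\end{lemma}

\begin{proof}
If two occurrences start at distance $p\le L:=\lfloor|w|/K\rfloor$, then $w$ has period $p$. So $Y$ has at most $L$ words of length $L$, contradicting the Morse--Hedlund theorem. A return word followed by $w$ has length at most $(K+1)|w|$. All such words therefore occur in one word of length $K(K+1)|w|$, which contains at most $K^2(K+1)$ occurrences of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The implication (a)$\Rightarrow$(b) is trivial, and (d)$\Rightarrow$(a) follows from Proposition~\ref{prop:realization} and Theorem~\ref{thm:Bruin}.

\smallskip\noindent(b)$\Rightarrow$(c). Suppose $k-Q(k)\le N$ for all $k$. Let $\psi$ be locally constant on $\omega(c)$, and let $Y_\psi$ be the subshift obtained by coding full orbits with $\psi$. Its words are those of $y=\psi(c_1)\psi(c_2)\cdots$. Put $W_k=y_1\cdots y_{S_k}$. Since $|D_n|\to0$ by (F2), we have $y_n=y_{n-s(n)}$ for large $n$. That is,
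\[
W_k=W_{k-1}W_{Q(k)}\qquad\text{for all large }k.
\]
By induction, for each large $k$ the sequence $y$ is a concatenation of words $W_j$ with $k\le j<k+N$.

Put $L=S_{k-N}$. Each $W_j$ in this concatenation is followed by $y_1\cdots y_L$. Moreover, $W_jy_1\cdots y_L$ is a prefix of $W_{j+1}=W_jW_{Q(j+1)}$, hence of $W_{k+N}$. Given $p\ge L$, consider the $W_j$ that contains position $p-L+1$. It shows that $y_1\cdots y_p$ ends with a prefix of $W_{k+N}$ of length at least $L$. So $W_{k+N}$ is $L$-covering, and its length is at most $4^NL$.

In particular, $W_{k+N}$ contains all words of length $L$. The concatenation at level $k+N$ shows that $W_{k+N}$ occurs in every word of length $2S_{k+2N}\le2\cdot8^NL$. Consecutive cutting times have ratio at most $2$, so $Y_\psi$ has $\kappa(L)=O(L)$ and satisfies the recurrence hypothesis of Lemma~\ref{lem:return} with $K=4\cdot8^N$. Being minimal, it is linearly recurrent.

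If every $Y_\psi$ is finite, then $f|_{\omega(c)}$ is an inverse limit of cycles, hence an odometer. Otherwise $Y_\psi$ is infinite for all sufficiently fine $\psi$. Take a long central word $w$ in the coding of $c$. The return words to $w$ define a Kakutani--Rokhlin partition with at most $K^2(K+1)$ towers. Its base contains $c$, and $\psi$ is constant on the base and on each atom. Since $K$ does not depend on $\psi$, we can repeat this with finer and finer $\psi$, each refining the previous partition. So the system has finite topological rank. By \cite{DM} it is conjugate to an odometer or to a subshift, and in the second case it is conjugate to some $Y_\psi$.

\smallskip\noindent(c)$\Rightarrow$(d). Odometers were treated in the proof of Theorem~\ref{thm:odometer}. Let $X$ be linearly recurrent with constant $K$, and let $\kappa(L)\le C_0L$, where $K$ and $C_0$ are integers. Put $L_n=(3KC_0)^n$, and let $u_n$ be a shortest $L_n$-covering word. The middle third of the first $L_{n+1}$ letters of $u_{n+1}$ contains $u_n$. Nesting these occurrences gives $\xi\in X$ such that, for $n\ge1$,
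\begin{equation}\label{eq:xi}
u_n\text{ occurs in }\xi\text{ starting at a position }-a_n,\qquad L_n/3\le a_n<2L_n/3 .
\end{equation}
From now on we use only \eqref{eq:xi}, the geometric growth of $L_n$, and the fact that $u_n$ is $L_n$-covering of length $O(L_n)$.

For $m\ge1$ let $\psi_m(x)=x_{[-m,m]}$, and take the least $n$ with $L_n\ge3(m+1)$. For $z\in X$, the sequence $z_{(-\infty,m]}$ ends with a prefix of $u_n$ of some length $p\ge L_n$. Then $j=p-a_n-m-1$ satisfies $1\le j\le|u_n|$ and
\[
z_{[-j-a_n,\,m]}=\xi_{[-a_n,\,j+m]}.
\]
As $a_n\ge m$, the function $\psi_m$ has covering time $|u_n|=O(m)$.

By Lemmas~\ref{lem:section} and~\ref{lem:return}, there are an integer $C$ and clopen sets $A(m)$ with the following properties. The set $A(m)$ copies $\psi_m$, its indicator is a function of $\psi_{Cm}$, and $r_{A(m)}\le Cm$. Visits to the cylinder $\{\psi_m=\psi_m(\xi)\}$ are at least $m/C$ apart. Every value of $r_{A(m)}$ is a time at which $\xi$ visits this cylinder. Hence $r_{A(m)}\ge m/C$, and $r_{A(m)}$ takes at most $C^2$ values.

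Put $\lambda=4C^4$. Apply Lemma~\ref{lem:marking} with
\[
\psi=\psi_{\lambda^{2n}},\quad A=A(\lambda^{2n}),\quad A'=A(\lambda^{2n+1}),\quad q=C^2+1,\quad d=C^2,
\]
and with $b$ an injective function of $\rho$. The hypotheses hold: $A'$ copies $A$ because $\lambda\ge C$, and every $A'$-block consists of at least $\lambda/C^2>q+d$ $A$-blocks. Call the resulting set $B_n$.

Whether $x\in B_n$ is determined by the visits of $x$ to $A$ and $A'$ at times in $[-2C\lambda^{2n+1},0]$. It is therefore determined by $\psi_{\lambda^{2n+2}}(x)$, since $\lambda\ge3C$. So $B_{n+1}$ copies $B_n$. From $A'\subset B_n\subset A$ we get
\[
\lambda^{2n}/C\le r_{B_n}\le C\lambda^{2n+1}.
\]
Thus a $B_{n+1}$-block consists of at least $\lambda/C^2\ge3$ and at most $C^2\lambda^3$ $B_n$-blocks. The sets $B_n$ decrease to $\{\xi\}$, and Lemma~\ref{lem:marking} gives (N2) and (N3).
\end{proof}

\subsection{Substitution subshifts}

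For substitutions, self-similarity closes the gap between Theorems~\ref{thm:covering} and~\ref{thm:classification}.

\begin{corollary}\label{cor:substitution}
For an infinite subshift $X$ generated by a primitive substitution $\theta$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is conjugate to the wild attractor of an $S$-unimodal map.
\item $X$ is conjugate to $f|_{\omega(c)}$ for a unimodal map with persistently recurrent critical point.
\item $\kappa(2)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite{BL}. If (b) holds, $X$ has a covering point $\xi$ by Theorem~\ref{thm:covering}. If $J$ is a covering time for the zeroth coordinate, then $\xi_{[0,J]}$ is $2$-covering. This gives (c).

Now let $u$ be $2$-covering. Every $z\in X$ is a shift of $\theta^n(y)$ for some $y\in X$, with position $0$ of $z$ lying in $\theta^n(y_0)$. Since $y_{(-\infty,0]}$ ends with a prefix of $u$ of length at least $2$, the sequence $z_{(-\infty,0]}$ ends with a prefix of $\theta^n(u)$ longer than $\min_a|\theta^n(a)|$. Hence
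\[
\kappa\bigl(\min_a|\theta^n(a)|\bigr)\le|u|\max_a|\theta^n(a)|.
\]
By the Perron--Frobenius theorem, all $|\theta^n(a)|$ are comparable to the $n$th power of one number greater than $1$. So $\kappa(L)=O(L)$, and Theorem~\ref{thm:classification} gives (a).
\end{proof}

\begin{example}
If a binary subshift contains neither $11$ nor $0^{m+1}$, then $010^m$ is $2$-covering. So every infinite primitive binary substitution subshift that avoids $11$ is conjugate to a wild attractor. This includes the two-sided Fibonacci subshift, generated by $0\mapsto01$, $1\mapsto0$.
\end{example}

Question 3 of \cite{AC} asks whether $c$ can be both persistently and regularly recurrent while $f|_{\omega(c)}$ is a minimal homeomorphism other than an odometer. Here $c$ is \emph{regularly recurrent} if each of its neighbourhoods contains $\{c_{jp}:j\ge1\}$ for some $p\ge1$. This can happen even on a wild attractor.

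\begin{example}\label{ex:pd}
Let $X$ be the period-doubling subshift, generated by $\theta(0)=01$, $\theta(1)=00$. The word $u=01000$ is $2$-covering, so $u_n=\theta^{4n}(u)$ is $16^n$-covering. The word $u$ occurs after the first eight letters of $\theta^4(0)=0100010101000100$. Nesting the corresponding occurrences of $u_n$ in $u_{n+1}$ gives a point $\xi$ satisfying \eqref{eq:xi}, with $L_n=16^n$ and $a_n=8(16^n-1)/15$. By the proof of Theorem~\ref{thm:classification}, $X$ is conjugate to a wild attractor with $c$ corresponding to $\xi$.

The point $\xi$ is a concatenation of the words $\theta^{4n}(0)$ and $\theta^{4n}(1)$, one of which starts at $-a_n$. These two words differ only in their last letter. So $\xi_{[-a_n,\,16^n-a_n-2]}$ recurs with period $16^n$, and $c$ is regularly recurrent. An infinite subshift is not conjugate to an odometer, so the question has a positive answer.
\end{example}

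\section{Open questions}

Every invertible wild attractor has a covering point, and every system in Theorem~\ref{thm:classification} is a wild attractor. These statements decide the matter for odometers, for primitive substitutions and for Fibonacci-like combinatorics. They do not decide it for systems that have a covering point but no bounded prefix nest. The following question is related to the problem of Li and Shen \cite{LS} on maps whose nice intervals have boundedly many children.

\begin{question}
Is every infinite minimal subshift with $\kappa(L)=O(L)$ conjugate to a wild attractor, whether or not it is linearly recurrent?
\end{question}

Our critical order is uniform over odometers. For subshifts it depends on the constants in Theorem~\ref{thm:classification}(c).

\begin{question}
Which of the subshifts in Theorem~\ref{thm:classification} occur as wild attractors at a given critical order?
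\end{question}

\end{document}
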